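\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\proj{\mathbb P^2}
\def\F{\mathcal F}
\def\PP{\mathcal P}
\def\ff{\mathfrak f}
\def\nn{\mathfrak n}
\def\vv{\mathfrak v}
\def\WW{\mathfrak W}
\def\sltwo{\mathfrak{sl}_2}
\def\tpi{2\pi\sqrt{-1}}
\begin{document}
\begin{center}
{\LARGE\bf Identity cycles in logarithmic foliations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati proved that a generic foliation of $\proj$ with first integral $F^p/G^q$ keeps such an integral under every deformation which keeps one center. We replace the center by an arbitrary loop in a leaf, and the pencil by a logarithmic foliation of degree $d>2$ with generic polar curves and arbitrary residues. Suppose that the holonomy remains the identity along one loop which is not contractible in the leaf with its punctures filled in. Then all centers persist and, under an explicit condition on the residues, the deformation is logarithmic. For general residues on three or more curves, a non-logarithmic deformation therefore has faithful holonomy on the infinitely generated fundamental group of the leaf.
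\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Consider the differential equation
\begin{equation}\label{eq}
\lambda_1\frac{dF_1}{F_1}+\cdots+\lambda_r\frac{dF_r}{F_r}=0,
\end{equation}
where the $F_i$ are polynomials and the $\lambda_i$ are complex numbers. Off the curves $F_i=0$, a loop in a solution belongs to a continuous family of loops in the nearby solutions. Its holonomy is the identity, and it is called an identity cycle. A classical way to produce limit cycles, used by Ilyashenko \cite{ily} in the study of Hilbert's sixteenth problem, is to break such a family by a perturbation. One must then know which perturbations fail to break it.

For the loops around a center and $r=2$ this was settled by Movasati \cite{mov}. If a generic foliation of degree $d>2$ in $\proj$ with first integral $F^p/G^q$ is deformed within its degree and one center persists, then the first integral persists. He asked whether the same holds for (\ref{eq}) with any $r$.

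We prove this rigidity for every $r$ and for every loop which is not contractible in the leaf with its punctures filled in (Theorems \ref{A} and \ref{B}). There are two new difficulties. First, Abelian integrals vanish on loops homologous to zero. The term of the holonomy which replaces them is a Lie polynomial in vector fields on a line, and it too can vanish, because these vector fields satisfy identities. Second, when the quotients of the $\lambda_i$ are not all rational, the leaves have infinite genus and the critical values of the first integral may be dense.

Section \ref{s1} fixes the notation. In Section \ref{s2} we develop the Picard-Lefschetz theory of (\ref{eq}) and determine the topology of its leaves. In Section \ref{s3} we show how monodromy turns a relation among holonomies into a relation in $SL_2$. Section \ref{s4} classifies the relatively exact 1-forms that we need. The main theorems are stated, compared with earlier work and proved in Section \ref{s5}.

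\section{Logarithmic Foliations}\label{s1}
We fix $r\ge2$, positive integers $d_1,\dots,d_r$ with
$$d=d_1+\cdots+d_r-2>2,$$
and non-zero complex numbers $\lambda_i$ with $\sum d_i\lambda_i=0$. For a tuple $F$ of homogeneous polynomials $F_i$ of degrees $d_i$, put $D_i=\{F_i=0\}$, $D=\bigcup D_i$, $U=\proj\setminus D$ and
$$\alpha=\sum\lambda_i\frac{dF_i}{F_i},\qquad \omega(F,\lambda)=F_1\cdots F_r\,\alpha .$$
The form $\omega(F,\lambda)$ defines a point $\F$ of the space $\F(d)$ of foliations of degree $d$. The closure of the set of these points, as $F$ and $\lambda$ vary, is denoted by $\mathcal L(d_1,\dots,d_r)$.

Let $\PP$ be the set of $F$ such that the $D_i$ are smooth and $D$ has only nodes. For $F\in\PP$ the group $\pi_1(U)$ is abelian, generated by the meridians $m_i$ of the $D_i$ \cite{del1}. As a section of $\Omega^1(\log D)$, the form $\alpha$ has no zero on $D$. Since $U$ is affine, it has finitely many zeros. Its group of periods is $\Lambda=\tpi\sum\Z\lambda_i$. Let $X\to U$ be the covering with group $\Lambda$ on which $\alpha$ has a primitive
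$$\phi:X\to\C,\qquad \phi(\mu x)=\phi(x)+\mu\quad(\mu\in\Lambda),$$
and let $C$ be the set of critical points of $\phi$.

\begin{defi}\rm
A tuple $F\in\PP$ is generic if the critical points of $\phi$ are non-degenerate and have distinct values.
\end{defi}
For $r=2$ these are the generic conditions of \cite{mov}. We shall see that, for every $\lambda$, they fail only on a countable union of local hypersurfaces. Assume that they hold. A fiber $L$ of $\phi$ without critical points is connected (Proposition \ref{gen}) and projects bijectively onto a leaf of $\F$. We call it a regular leaf.

Around a node in $D_i\cap D_j$ choose a bidisc $|x|,|y|\le1$ in which $\alpha=\lambda_i\,dx/x+\lambda_j\,dy/y$. A plaque, that is, a component of the part of $L$ in this bidisc, is the image of an intersection of two half-planes under $\tau\mapsto(x_0e^{\lambda_j\tau},y_0e^{-\lambda_i\tau})$. According to the value of $\lambda_i/\lambda_j$, it is a sector (non-real), a strip or a compact annulus (positive), a half-plane (negative irrational) or a punctured disc (negative rational). We denote by $\bar L$ the surface obtained by filling in these punctures.

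Choose a Hermitian metric on $T_{\proj}(-\log D)$ which is Euclidean in Morse coordinates near the zeros of $\alpha$. It gives complete metrics on $U$ and $X$, and $\phi$ is Lipschitz. Let $\xi$ be the vector field orthogonal to the leaves with $\alpha(\xi)=1$. We lift paths from $\C$ to $X$ along multiples of $\xi$. This field is bounded outside small balls around the points of $C$, and these balls are a definite distance apart. Hence:
\begin{itemize}
\item[(T)] A lift of a path of length $\ell$ stays within distance $O(1+\ell)$ of its initial point, and it can be continued unless it runs into a critical point.
\end{itemize}
So a path avoiding the countable set $\phi(C)$ gives a diffeomorphism between fibers. It has bounded displacement and therefore respects punctures.

We can also transport the fiber $\phi_s^{-1}(b)$ along a path $F_s$ in $\PP$, provided that the critical points stay non-degenerate and $b$ is never a critical value. Indeed, lift $\partial_s$ to a vector field on $[0,1]\times\proj$ tangent to the moving divisor. The derivative of $\phi_s$ along it is bounded, and we correct the field by a multiple of $\xi$.

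\section{Picard-Lefschetz Theory}\label{s2}
Vanishing cycles of multivalued first integrals were studied by Paul \cite{paul}. We prove here what we need.

Call $b\in\C$ admissible if it is not a critical value and no ray from $b$ contains the values of two critical points. For generic $F$ this excludes only a subset of a countable union of lines. Fix an admissible $b$ and put $L=\phi^{-1}(b)$. For $c\in C$, the lifts issuing from $c$ of the segment $[\phi(c),b]$ sweep out a disc, the thimble of $c$. Its boundary is the vanishing cycle $\delta_c\subset L$. We write $V=H_1(L,\C)$. We denote by $V_0$ the span of the $\delta_c$, and by $K$ the span of the loops around the punctures.

\begin{pro}\label{gen}
$L$ is connected and $V/V_0=H_1(X,\C)$. Two points of $L$ at distance at most $R$ in $X$ are joined by a path in $L$ whose diameter is bounded in terms of $R$.
\end{pro}
\begin{proof}
The lifts issuing from $c$ of the ray which leaves $\phi(c)$ in the direction opposite to $b$ sweep out a real plane. By (T) these planes are closed, disjoint and locally finite, and radial lifts retract their complement onto $L$. The thimble of $c$ meets the union of the planes only at $c$, and transversally. By the Thom isomorphism, $H_*(X,L)$ is concentrated in degree two, with the thimbles as a basis. This gives the first assertion. For the second, join the points in $X$, move the path off the planes and retract it, using (T).
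\end{proof}

The Dynkin diagram is the graph on $C$ in which $c$ and $c'$ are joined when $\langle\delta_c,\delta_{c'}\rangle\ne0$. We show that it is connected by an irreducibility argument, in the spirit of the classical proof that vanishing cycles are conjugate.

\begin{lem}\label{wall}
Let $(F_s,\phi_s)$, $0\le s\le1$, be a real analytic path with $F_s\in\PP$ and non-degenerate critical points. Suppose that $0$ is never a critical value, and is admissible for $s=0,1$. Then the Dynkin diagrams for $s=0$ and $s=1$ have the same connected components.
\end{lem}
\begin{proof}
By analyticity, $0$ is admissible for all but countably many $s$. There is $\kappa>0$ such that a lift joining two distinct critical points lies over a path of length at least $\kappa$. As $C/\Lambda$ is finite, after subdividing we may assume that each critical value varies by less than $\kappa/4$. Identify the fibers by transport. Let $V_c$ be the span of the $\delta_{c'}(0)$ with $c'$ in the component of $c$. Subspaces attached to different components are orthogonal.

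We prove that $\delta_c(s)\in V_c$, by induction on $\lfloor2|\phi_0(c)|/\kappa\rfloor$. By (T), the thimble of $c$ stays in a bounded set, which contains finitely many critical points. So it runs into another critical point for only finitely many values $s_0$, and elsewhere $\delta_c(s)$ is locally constant. At such an $s_0$, consider the compact union of the broken lifts of $[\phi_{s_0}(c),0]$ issuing from $c$. Let $c_1,\dots,c_l$ be the other critical points on it. For $s$ near $s_0$, the thimbles of $c,c_1,\dots,c_l$ lie in a neighborhood of this set which contains no further critical point. The Picard-Lefschetz formula shows that, as $s$ crosses $s_0$, the class $\delta_c$ changes by a product of transvections along the $\delta_{c_j}$ and their inverses. We have $|\phi_{s_0}(c_j)|\le|\phi_{s_0}(c)|-\kappa$, so $|\phi_0(c_j)|\le|\phi_0(c)|-\kappa/2$. By induction $\delta_{c_j}(s)\in V_{c_j}$. These transvections therefore preserve $V_c$.

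It follows that the partition at $s=1$ refines the partition at $s=0$. Reversing the path gives equality.
\end{proof}

Let $\PP'\subset\PP$ be the Zariski open set where the zeros of $\alpha$ are non-degenerate. It is non-empty by Sard's theorem, since $dF_1/F_1$ can be varied freely at any point of $U$. Let $\mathcal C$ be the covering of $\PP'$ formed by the quadruples $(F,x,y,v)$, where $x\ne y$ are zeros of $\alpha$ and $v$ is a determination of $\int_x^y\alpha$.

\begin{lem}\label{pairs}
Some $F\in\PP$ has a degenerate critical point. The manifold $\mathcal C$ is non-empty and connected.
\end{lem}
\begin{proof}
Put $m=d+2\ge5$. Split $\{1,\dots,m\}$ into sets $I_i$ of size $d_i$, and put $\nu_k=\lambda_i$ for $k\in I_i$. Thus $\sum\nu_k=0$.

On the hyperplane $\sum\nu_k\tau_k=0$, the quadric $\sum\nu_k\tau_k^2=0$ has rank $m-2\ge3$. It is irreducible, so it contains a point with distinct coordinates $\tau_k$. Choose a general $\sigma$ with $\sum\nu_k\sigma_k=\sum\nu_k\tau_k\sigma_k=0$. No three of the lines $1+\tau_ky+\sigma_kz=0$ are concurrent. Indeed, concurrence is a linear condition on three of the $\sigma_k$, whereas a non-zero combination of our two equations involves at least $m-1$ of them. Put $F_i=\prod_{k\in I_i}(1+\tau_ky+\sigma_kz)$, and add a small non-zero multiple of $z^{d_i}$ when $d_i\ge2$. No node lies on $z=0$, so this smooths each $D_i$ and gives $F\in\PP$. At the origin $\phi_y=\phi_z=\phi_{yy}=\phi_{yz}=0$. This degenerate critical point is isolated, and it splits under perturbation. So $\mathcal C\neq\emptyset$.

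Since $GL_3$ is connected, for the connectedness of $\mathcal C$ we may fix $x=(1:0:0)$ and $y=(0:1:0)$. Write $F_i(x_0,x_1,0)=u_i\prod_{k\in I_i}(x_0+\tau_kx_1)$, with $u_i,\tau_k\ne0$. Then $v=\sum\nu_k\log\tau_k$. The vanishing of $\alpha$ at $x$ and $y$ along the line $x_2=0$ means that $\tau$ lies on
$$T=\Big\{\tau\in(\C^*)^m:\ \sum\nu_k\tau_k=\sum\nu_k/\tau_k=0\Big\}.$$
The vanishing in the transverse direction imposes two linear conditions on the remaining coefficients of $F$. They are independent unless the $D_i$ are concurrent lines, which is excluded. So it suffices to prove that $T$ is irreducible and that the monodromy of $v$ on its smooth part is all of $\Lambda$.

Consider the hypersurface $\sum_k\nu_k\prod_{l\ne k}\tau_l=0$ in the space $\mathbb P^{m-2}=\{\sum\nu_k\tau_k=0\}$. It has no point with exactly one zero coordinate, and it is smooth at the points with exactly two. At a singular point without zero coordinates, all the $\tau_k^2$ are equal. Its singular set thus has codimension at least three in $\mathbb P^{m-2}$. So it is irreducible, and so is $T$.

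Now let $J$ be a set of two or three indices, and put $\tau_k=z\sigma_k$ for $k\in J$. At $z=0$ the equations become $\sum_J\nu_k/\sigma_k=0$ and $\sum_{k\notin J}\nu_k\tau_k=0$. They have a solution with non-zero coordinates, which extends to small $z$ by the implicit function theorem. When $z$ turns around $0$, the value $v$ changes by $\tpi\sum_J\nu_k$. These numbers generate $\Lambda$.
\end{proof}

In particular $v$ is not constant on $\mathcal C$. This justifies the claim made after Definition 1.1.

\begin{theo}\label{dynkin}
For generic $F$ and admissible $b$, the Dynkin diagram is connected and has an edge.
\end{theo}
\begin{proof}
Take a generic tuple close to the one in Lemma \ref{pairs}, and an admissible value close to the degenerate critical value. The local vanishing cycles form a distinguished basis of an isolated singularity with Milnor number at least two. Such a basis has a connected Dynkin diagram \cite[\S3]{agv}. This gives an edge whose ends have distinct projections to $U$.

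Let $c,c'$ be critical points for the given $F$, with distinct projections. Since $\mathcal C$ is connected, a path in $\PP'$, together with a variation of the constant in $\phi$, carries $(b,c,c')$ to the value and the edge just found. Normalize the base value to be $0$. We may take the path polygonal with general vertices, so that it avoids the countably many complex hypersurfaces on which $0$ is a critical value. By Lemma \ref{wall}, $c$ and $c'$ are in the same component. Two points with the same projection are connected through a third.
\end{proof}

\begin{theo}\label{leaf}
If $\Lambda$ is cyclic, then $\bar L$ is compact and $V=V_0+K$. Otherwise $\bar L$ has one end and infinite genus. In both cases, the orthogonal of $V_0$ in $V$ is $K$.
\end{theo}
\begin{proof}
If $\Lambda$ is cyclic, the first integral is a rational function and $\bar L$ is the normalization of a projective curve. A loop around a puncture at $D_i\cap D_j$ has class proportional to $\lambda_jm_i-\lambda_im_j$. Every pair of residues of opposite signs occurs, so these classes span $H_1(X,\C)$. Hence $V=V_0+K$, and the last assertion follows from Poincar\'e duality on $\bar L$.

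Suppose now that $\Lambda$ is not cyclic. We say that $\lambda$ is real if all the quotients $\lambda_i/\lambda_j$ are real.

\emph{One end.} Let $L^0$ be the part of $L$ outside the open bidiscs. Except in a punctured disc, every end of a plaque is approached by its boundary. So every end of $L$ other than a puncture is a limit of points of $L^0$.

Let $\Sigma_i$ be a closed punctured disc transverse to $D_i$, with a coordinate in which $\alpha=\lambda_i\,dx/x$. For a large $R$, let $Q_i$ be the set of points of $X$ over $\Sigma_i$ with $|\phi-b|\le R$. Every point of $U$ outside the bidiscs is at bounded distance from some $\Sigma_i$. So $L^0$ is at bounded distance from $\bigcup Q_i$. By (T), each $Q_i$ is at bounded distance from $L$. By Proposition \ref{gen}, we may then compare ends using chains in the $Q_i$ with bounded steps.

The preimage of $\Sigma_i$ consists of half-planes indexed by $G_i=\Lambda/\tpi\lambda_i\Z$. The set $Q_i$ has one piece of bounded diameter for each $\mu\in G_i$ with $\mathrm{Re}(\mu/\lambda_i)\ge\mathrm{const}$. Pieces whose indices differ by a generator are at bounded distance, because each $m_j$ is represented by loops of bounded length arbitrarily close to $D_i$.

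If $\lambda$ is not real, the index set is a half-space of $G_i$. It has one end, which gives an end $e_i$ of $L$. When $\lambda_i/\lambda_j$ is not real, the two sides of a sector approach $e_i$ and $e_j$, so $e_i=e_j$. Such pairs connect all the indices.

If $\lambda$ is real, the $Q_i$ lie over a compact subset of $U$, so they are all at bounded distance from $Q_1$. The index set of $Q_1$ is the whole group $G_1$, which has one end unless its rank is one. In rank one, we use a negative irrational quotient $\lambda_i/\lambda_j$, which exists because $\Lambda$ is not cyclic. The boundary of a corresponding half-plane runs from one end of $G_1$ to the other, so these give the same end of $L$.

\emph{Distant cycles.} We claim that, outside any compact subset of $L$, there are cycles spanning $H_1(X,\C)$ and two cycles with non-zero intersection number.

If $\lambda$ is real, $\Lambda$ has infinitely many elements with $|\mu|\le1$. Take finitely many cycles with the required properties in $L$, by Proposition \ref{gen} and Theorem \ref{dynkin}. Translate them by such a $\mu$ and transport them back to $L$. By (T), they leave every compact set as $\mu$ varies. Their classes in $H_1(X)$ do not change, since $\pi_1(U)$ is abelian.

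If $\lambda$ is not real, $L$ comes arbitrarily close to each $D_i$. The holonomy of the punctured curve $D_i$ is linear, with multiplier $\exp(-\tpi\lambda_j/\lambda_i)$ around a node on $D_j$. Every compact part of its holonomy covering embeds in $L$, arbitrarily close to $D_i$. The meridians $m_j$, $j\ne i$, come from loops in $D_i$, so the loops obtained in this way represent all of $\pi_1(X)$.

Now group the residues according to the real line they span, and choose $i$ in a group of least total degree. As $d+2\ge5$, the curve $D_i$ has at least three nodes with multipliers off the unit circle. Two of these multipliers, $t_1$ and $t_2$, are on the same side of the circle. The Pochhammer loop around the two nodes has twisted self-intersection $\pm(1-t_1^{-1})(1-t_2^{-1})(1-t_1t_2)\ne0$ \cite{ky}. So two of its lifts have non-zero intersection number. This proves the claim.

The genus is therefore infinite. If $x\in V$ is orthogonal to $V_0$, then $\langle x,\cdot\rangle$ factors through $H_1(X,\C)$ and vanishes on distant cycles, so it is zero. Since $\bar L$ has one end, its intersection form is non-degenerate. Hence $x\in K$.
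\end{proof}

\section{Deformation of Foliations and Holonomy}\label{s3}
By a deformation we mean a family of 1-forms $\alpha_\epsilon$, holomorphic near $U\times\{0\}$, with $\alpha_0=\alpha$. A perturbation of $\F$ of any degree gives one. For a loop $\gamma$ in $L$, the holonomy on a transversal parameterized by $t=\phi$ is a germ
$$h_\gamma(t,\epsilon)=t+M_1(t)\epsilon+M_2(t)\epsilon^2+\cdots,$$
whose coefficients are the Melnikov functions. We say that $\gamma$ \emph{persists} if $h_\gamma\equiv t$. The loops which persist form a normal subgroup $N$ of $\pi_1(L)$. By \cite{mm}, $\delta_c$ persists exactly when the singularity near $c$ remains a center. Let $T_c$ be the Dehn twist along $\delta_c$.

\begin{lem}\label{cont}
Persistence is preserved by transport, and $N$ is invariant under every $T_c$. Suppose that some $\delta_c$ does not persist. Let $k$ be the least order in $\epsilon$ of the germs $h_{\delta_c}-t$, and let $I_c(t)$ be the coefficient of $\epsilon^k$ in $h_{\delta_c}$. Then no $I_c$ is zero, and $\sum n_cI_c=0$ implies that $\sum n_c\delta_c$ is orthogonal to $V_0$.
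\end{lem}
\begin{proof}
Consider a continuous family of loops in the fibers of $\phi$, avoiding $C$. The holonomies of nearby members are germs of the same map, up to changes of transversal which are the identity modulo $\epsilon$. By the identity principle, the order of $h_\gamma-t$ is constant in the family, and its leading coefficient is continued analytically.

Transport finitely many loops from $b$ almost to $\phi(c')$, turn once around $\phi(c')$, and return. By (T), the loops stay in a bounded set. If the circle is small enough, $c'$ is the only critical point of this set whose value is enclosed. So the loops return as their images under $T_{c'}$. This proves that $N$ is invariant.

The loop $T_{c'}\delta_c$ is obtained from $\delta_c$ by inserting conjugates of $\delta_{c'}^{\pm1}$. Hence $I_c$ is continued to $I_c\pm\langle\delta_c,\delta_{c'}\rangle I_{c'}$. A relation $\sum n_cI_c=0$ thus gives $\langle\sum n_c\delta_c,\delta_{c'}\rangle I_{c'}=0$. By Theorem \ref{dynkin}, the vanishing of one $I_c$ would imply the vanishing of all of them. Both assertions follow.
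\end{proof}

The next lemma is what allows us to bypass the identities of vector fields. It uses all orders of a relation, and not only the leading one. Let $\WW$ be the Lie algebra of holomorphic vector fields on a disc. Let $E$ be a symplectic space of dimension $2g>0$, and $E'$ any finite dimensional space. Let $\ff$ be the completed free Lie algebra on $E\oplus E'$. The group $Sp(E)$ acts on $\ff$, trivially on $E'$, and fixes $\Omega=\sum[a_i,b_i]$, where $a_i,b_i$ is a symplectic basis. All homomorphisms are continuous.

\begin{lem}\label{sl2}
Let $\nn\subset\ff$ be a closed $Sp(E)$-invariant subspace. Suppose that it is killed by a homomorphism $\rho:\ff\to\epsilon\WW[[\epsilon]]$ with $\rho|_E=\epsilon^kI+O(\epsilon^{k+1})$, where $I:E\to\WW$ is injective. Then $\nn$ is killed by every homomorphism $\psi:\ff\to s\,\sltwo[[s]]$ with $\psi(E')=0$ and $\psi(\Omega)=0$.
\end{lem}
\begin{proof}
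Fix a symplectic basis. The weight components of an element of $\nn$ under the diagonal torus belong to $\nn$. Let $w\in\nn$ have weight $(n_1,\dots,n_g)$ with all $n_i\ge0$. Let $w^0$ be the part of $w$ involving only the letters $a_i$; it has degree $n_i$ in $a_i$. Every other monomial of $w$ contains each $a_i$ at least $n_i$ times, and contains some further letter. So the coefficient of $\epsilon^{k\sum n_i}$ in $\rho(w)=0$ gives
\begin{equation}\label{lead}
w^0\big(I(a_1),\dots,I(a_g)\big)=0 .
\end{equation}

Suppose that $g\ge3$. At a general point of the disc, which we take as $t=0$, the first three Taylor coefficients of $I$ are independent linear forms on $E$. Choosing successively general $a_3,a_2,a_1$, we find a symplectic basis in which $I(a_1),I(a_2),I(a_3)$ have leading terms $\partial_t,\ t\partial_t,\ t^2\partial_t$. These three fields span $\sltwo$. Let $\psi_0$ send $a_1,a_2,a_3$ to them, and the other generators to zero. The lowest term in $t$ of (\ref{lead}) gives $\psi_0(w^0)=0$ when $n_i=0$ for $i>3$, and this equality is trivial otherwise. Hence $\psi_0$ kills every homogeneous component of every element of $\nn$.

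A linear map $E\to\sltwo$ kills $\Omega$ if and only if its three coordinates are pairwise orthogonal, that is, if and only if it vanishes on a Lagrangian subspace. By Witt's theorem, the $Sp(E)$-orbit of $\psi_0$ is dense in the variety of these maps. So all of them, extended by zero on $E'$, kill the homogeneous components of $\nn$.

For $g=2$, we use instead the leading terms $\partial_t$ and $t^2\partial_t$ for $a_1$ and $a_2$. The orbit of this map under $Sp(E)\times SL_2$ is dense, and we reach the same conclusion. For $g=1$, the maps in question have abelian image and only degree one matters. There (\ref{lead}) gives the conclusion directly.

By the Nullstellensatz, the conclusion holds also for maps with coefficients in $\C((s))$. Summing over the degrees gives $\psi(\nn)=0$.
\end{proof}

\section{Relatively Exact 1-forms}\label{s4}
We shall use the following condition, which always holds for $r=2$.
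\begin{itemize}
\item[(R)] The $\lambda_i$ are distinct. If $r\ge3$, there is no $j$ such that $-\lambda_i/\lambda_j$ is a positive integer for all $i\ne j$.
\end{itemize}
The next result was proved for $r=2$ in \cite{mov}; see \cite{cm} for related results on Darboux integrals. The use of the Gauss-Manin connection follows an idea of \cite{movlog}. The letter $\beta$ always denotes a form $\sum\lambda_i'\,dF_i/F_i$ with $\sum d_i\lambda_i'=0$. These forms represent $H^1(U,\C)$.

\begin{pro}\label{exact}
Assume that $F$ is generic and that {\rm(R)} holds. Let $\eta$ be a rational 1-form with at most simple poles along $D$ and no other poles. If its integrals vanish on the small vanishing cycles around every zero of $\alpha$, then
\begin{equation}\label{tang}
\eta=d\Big(\sum\lambda_i\frac{P_i}{F_i}\Big)+\Big(\sum\frac{P_i}{F_i}\Big)\alpha+\beta,\qquad\deg P_i=d_i .
\end{equation}
That is, $F_1\cdots F_r\,\eta$ lies in the image of the derivative of $(F,\lambda)\mapsto\omega(F,\lambda)$.
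\end{pro}
\begin{proof}
Put $A^p=H^0(\proj,\Omega^p(\log D)\otimes\mathcal O(D))$. Let $W\subset A^1$ consist of the forms with vanishing integrals as in the statement. Let $W_0\subset W$ be spanned by $dA^0$, $A^0\alpha$ and the forms $\beta$. We first show that $W=W_0$.

If $\eta\in W$, then $d\eta$ vanishes at the zeros of $\alpha$, since its value there gives the leading coefficient of the integral. The Koszul complex of $\alpha$ and $H^1(\mathcal O(D))=0$ give $d\eta=\alpha\wedge\eta'$, with $\eta'\in A^1$ unique modulo $A^0\alpha$. The integrals of $\eta'$ are the derivatives of those of $\eta$, so $\eta'\in W$. The rule $\eta\mapsto\eta'$ induces an endomorphism of the finite dimensional space $W/W_0$.

Suppose that $W\neq W_0$, and take an eigenvector $\eta$. Then $d\eta=\alpha\wedge(s\eta+dg+\beta)$ with $g\in A^0$. Adding $g\alpha$ to $\eta$ removes $dg$. If $s\ne0$, adding $\beta/s$ removes $\beta$. If $s=0$, the logarithmic form $\alpha\wedge\beta$ is exact on $U$, hence zero \cite[3.2.13--14]{del2}. So we may assume that $e^{-s\phi}\eta$ is closed. There are three cases, and in each we show that $\eta\in W_0$.

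If $s=0$, then $\eta=dg+\beta$ with $g$ regular on $U$. The poles of $g$ are at most simple, so $\eta\in W_0$.

Suppose that some $s\lambda_i$ is not an integer. The local system of $e^{s\phi}$ is non-trivial and $\pi_1(U)$ is abelian, so its $H^1$ vanishes. By the comparison theorem for regular connections \cite{del3}, $\eta=dg-sg\alpha$ with $g$ regular on $U$. If $g$ had a pole of order $n\ge2$ along $D_i$, the leading terms would give $s\lambda_i=-n$, and $e^{-s\phi}g$ would restrict to a non-zero constant on $D_i$. The monodromy around the nodes of $D_i$ would then force every $s\lambda_j$ to be an integer. So $g\in A^0$ and $\eta\in W_0$.

Finally, suppose that $s\ne0$ and all $n_i=s\lambda_i$ are integers. Put $\Phi=\prod F_i^{n_i}$. Then $\eta/\Phi=dg+\beta$, and this logarithmic form has order at least $-1-n_i$ along $D_i$. If some $n_i\le-2$, it vanishes along $D_i$. Taking residues along $D_i$, and then on $D_i$, gives $\beta=0$. Moreover $g$ is constant on each such $D_i$. These curves meet one another, so we may take all the constants to be zero. If no $n_i$ is below $-1$, then (R) forces $r=2$, so $\beta$ is a multiple of $\alpha$ and $\Phi\in A^0$. In both situations $\Phi g\in A^0$, and $\eta=d(\Phi g)-s\Phi g\alpha+\Phi\beta\in W_0$.

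Thus $W=W_0$. Write $\Pi=F_1\cdots F_r$. The given form is $\eta=d(A/\Pi)+(B/\Pi)\alpha+\beta$, with $A,B$ of degree $d+2$. It has no double pole, so $F_i$ divides $A-\lambda_iB$. As the $\lambda_i$ are distinct, $B$ vanishes at the nodes. So $BF_i/\Pi$ is a holomorphic section of $\mathcal O(d_i)$ on $D_i$, and it extends to a polynomial $P_i$. The functions $B/\Pi-\sum P_i/F_i$ and $A/\Pi-\sum\lambda_iP_i/F_i$ have no poles and are constant. Absorbing a multiple of $\alpha$ in $\beta$ gives (\ref{tang}).
\end{proof}

\section{Foliations with an identity cycle in $\proj$}\label{s5}
Our main results are the following.

\begin{theo}\label{A}
Let $d>2$, let the non-zero residues $\lambda_i$ with $\sum d_i\lambda_i=0$ be arbitrary, and let $F$ be generic. Let $\gamma$ be a loop in a regular leaf $L$ which is not contractible in $\bar L$. If $\gamma$ persists in a deformation $\alpha_\epsilon$, then all the vanishing cycles persist.
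\end{theo}

\begin{theo}\label{B}
In the situation of Theorem \ref{A}, assume {\rm(R)}, and let the deformation be a holomorphic family $\F_\epsilon$ in $\F(d)$. If $\gamma$ persists, then $\F_\epsilon$ is given by $\omega(F_\epsilon,\lambda_\epsilon)$, where $F_\epsilon$ and $\lambda_\epsilon$ are holomorphic in $\epsilon$ and equal $F$ and $\lambda$ at $\epsilon=0$.
\end{theo}

If no quotient $\lambda_i/\lambda_j$ is a negative rational number, then $\bar L=L$ and the second half of (R) is automatic. We obtain:

\begin{cor}\label{faithful}
Let $F$ be generic, and let the residues be distinct with no negative rational quotient. Every deformation in $\F(d)$ is either contained in $\mathcal L(d_1,\dots,d_r)$, or has injective holonomy representation on $\pi_1(L)$ for every regular leaf $L$. This group is free of infinite rank.
\end{cor}

By Theorem \ref{dynkin}, a vanishing cycle is not contractible in $\bar L$. The case of Theorem \ref{B} in which $r=2$ and $\gamma$ is a vanishing cycle is the main theorem of \cite{mov} (Theorems 5.1 and 5.2 there). That theorem rests on the topology developed in \cite{movtop}, and extends work of Ilyashenko \cite{ily} and Muci\~no-Raymundo \cite{muc}. For centers of logarithmic foliations with an invariant line, the component property is proved in \cite{movlog}. Arrangements of lines with integer residues are studied in \cite{gm,lop}.

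Less is available for other loops. Movasati and Nakai \cite{mn} proved rigidity of generic pencils when the loop is the commutator of two suitable vanishing cycles. Gavrilov, Movasati and Nakai \cite{gmn} studied the leading term of the holonomy of a perturbed Hamiltonian. They proved non-persistence for generic cycles and perturbations, and for commutators in degree two. In the proof below, the lifting of the symplectic group to a Malcev Lie algebra is an idea from Hain's work \cite{hain}. The normalization of the surface relation is an equivariant form of the symplectic expansions of \cite{mas}, and the argument with transvections is that of \cite[4.4]{del4}.

\begin{proof}[Proof of Theorem \ref{A}]
By transport we may assume that $b$ is admissible. Suppose that some vanishing cycle does not persist.

\emph{Step 1: a surface of finite type.} If $\bar L$ is compact, put $\bar S=\bar L$. Choose a complement $E$ of $V_0\cap K$ in $V_0$. By Theorem \ref{leaf} it maps isomorphically onto $H_1(\bar L,\C)$.

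If $\bar L$ is not compact, choose a compact subsurface $S_1\subset\bar L$ with one boundary component which contains $\gamma$. By Theorem \ref{leaf} and Proposition \ref{gen}, the space $V_0/(V_0\cap K)$ is non-degenerate and of infinite dimension, and no non-zero class in $H_1(S_1,\C)$ is orthogonal to it. So there is a finite dimensional non-degenerate $E\subset V_0$ such that the orthogonal projection $H_1(S_1,\C)\to E$ is injective and $\dim E\ge2\dim H_1(S_1,\C)$.

In both cases, choose a finite connected set $C_0$ of vertices of the Dynkin diagram whose cycles span a space containing $E$. In the non-compact case, let $\bar S\subset\bar L$ be a compact connected subsurface with one boundary component, containing $S_1$ and these cycles in its interior and having no puncture on its boundary. Put $S=\bar S\cap L$. Then $H_1(S,\C)=E\oplus E'$, where $E'=E^\perp$.

\emph{Step 2: the symplectic group.} Let $\ff$ and $\bar\ff$ be the complex Malcev Lie algebras of $\pi_1(S)$ and $\pi_1(\bar S)$. Since $\pi_1(S)$ is free, any linear section $\iota$ of $\ff\to H_1(S,\C)$ identifies $\ff$ with the completed free Lie algebra on $E\oplus E'$. Holonomies act by substitution on power series in $\epsilon$ with coefficients holomorphic on a small disc. Taking logarithms gives a homomorphism $\rho:\ff\to\epsilon\WW[[\epsilon]]$.

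Let $\mathcal G\subset\mathrm{Aut}(\ff)$ be the Zariski closure of the group generated by the $T_c$, $c\in C_0$. It preserves the following three closed subspaces:
\begin{itemize}
\item the closed span $\nn$ of the logarithms of the loops in $S$ which persist, by Lemma \ref{cont};
\item the closed ideal $\vv$ generated by the $\log\delta_c$, $c\in C_0$;
\item the kernel $\mathfrak k$ of $\ff\to\bar\ff$.
\end{itemize}
Note that $\rho(\nn)=0$ and $\log\gamma\in\nn$.

Consider the set of $v\in H_1(S,\C)$ such that $x\mapsto\langle x,v\rangle v$ lies in the Lie algebra of the image of $\mathcal G$. It is a closed cone, it contains the $\delta_c$, and it is stable under the maps $v\mapsto v+z\langle v,\delta_c\rangle\delta_c$ for $z\in\C$ and $c\in C_0$. If it contains a subspace not orthogonal to $\delta_c$, it therefore contains the sum of that subspace and $\C\delta_c$. As $C_0$ is connected, it contains $E$. So the image of $\mathcal G$ contains $Sp(E)$, acting trivially on $E'$.

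The kernel of $\mathcal G\to GL(H_1(S,\C))$ is pro-unipotent. Applying the Levi decomposition to the successive nilpotent quotients of $\ff$, we lift $Sp(E)$ to $\mathcal G$. By complete reducibility we can choose $\iota$ equivariant, with $\iota(E)\subset\vv$, and sending the span of the puncture classes into $\mathfrak k$.

For $x\in E$, write $\iota(x)\equiv\sum n_c\log\delta_c$ modulo the closure of $[\vv,\ff]$. Then $x=\sum n_c\delta_c$, and
$$\rho\iota(x)=\epsilon^k\sum n_cI_c\,\partial_t+O(\epsilon^{k+1}).$$
Since $E$ is non-degenerate, Lemma \ref{cont} shows that the leading term is non-zero when $x\ne0$. So Lemma \ref{sl2} applies, for every such $\iota$. It remains to construct a homomorphism $\psi$ as in that lemma with $\psi(\log\gamma)\ne0$. We use the fact that every finitely generated free group embeds in the subgroup of $SL_2(\C[s])$ generated by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and its transpose.

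\emph{Step 3: $\bar L$ not compact.} Choose a Lagrangian subspace $E_0\subset E$ which meets the image of $H_1(S_1,\C)$ only in $0$. This is possible by our condition on the dimensions. The algebra $\bar\ff$ is free on $E$ and a complement of the puncture classes in $E'$. Killing $E'$ and $E_0$ therefore gives a map from $\bar\ff$ onto the completed free Lie algebra $\ff_0$ on $E/E_0$.

Under this map, the logarithms of free generators of $\pi_1(S_1)$ become independent modulo commutators. So they are part of a free generating system of $\ff_0$. Hence the logarithm of a faithful representation of $\pi_1(S_1)$, of the kind just described, extends to $\ff_0\to s\,\sltwo[[s]]$. The composite $\psi$ kills $E'$ and $\Omega$, and does not kill $\log\gamma$. This contradicts Lemma \ref{sl2}.

\emph{Step 4: $\bar L$ compact.} Here $E'=K$, so $\iota(E')\subset\mathfrak k$. We first arrange that $\Omega\in\mathfrak k$. Let $\bar\ff^n$ be the lower central series of $\bar\ff$, and let $\bar\iota:E\to\bar\ff$ be an equivariant section. The surface relation says that $\sum[\bar\iota a_i,\bar\iota b_i]$ lies in $\bar\ff^3$. Suppose that it lies in $\bar\ff^n$, with $n\ge3$. Its class in $\mathrm{gr}^n\bar\ff$ is invariant, and the map
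$$\mathrm{Hom}(E,\mathrm{gr}^{n-1}\bar\ff)\to\mathrm{gr}^n\bar\ff,\qquad u\mapsto\sum\big([ua_i,b_i]+[a_i,ub_i]\big)$$
is equivariant and onto. Subtracting from $\bar\iota$ an equivariant lift of an invariant preimage moves the sum into $\bar\ff^{n+1}$. In the limit, the sum is zero. The map $\vv\to\bar\ff$ is onto, because it is onto modulo commutators. So $\bar\iota$ lifts equivariantly to $\vv$, and we take this lift as $\iota|_E$.

The group $\pi_1(\bar L)$ is residually free. This is clear in genus one, and is a theorem of Baumslag \cite{bau} in higher genus. So it has a representation in $SL_2(\C[s])$, trivial modulo $s$, which does not kill $\gamma$. Its logarithm gives a homomorphism $\psi$ which factors through $\bar\ff$. Thus $\psi$ kills $E'$ and $\Omega$, and we again contradict Lemma \ref{sl2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\omega_\epsilon$ define $\F_\epsilon$, with $\omega_0=\omega(F,\lambda)$. Let $Y$ be the image of the derivative of $\omega$ at $(F,\lambda)$, and let $Y'$ be a complement in the vector space of forms defining foliations of degree $d$. Restrict $\omega$ to an affine subspace through $(F,\lambda)$ on which its derivative is an isomorphism onto $Y$. The inverse function theorem gives
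$$\omega_\epsilon=\omega(F_\epsilon,\lambda_\epsilon)+\theta_\epsilon,\qquad\theta_\epsilon\in Y',$$
with all terms holomorphic in $\epsilon$.

Suppose that $\theta_\epsilon=\epsilon^n\theta+\cdots$ with $\theta\ne0$. Near a zero of $\alpha$, the form $\omega(F_\epsilon,\lambda_\epsilon)/\prod F_{i,\epsilon}$ is exact. Integrating along the leaves of $\F_\epsilon$, we find for a small vanishing cycle $\delta_t$ that
$$h_\delta(t,\epsilon)=t-\epsilon^n\int_{\delta_t}\frac{\theta}{F_1\cdots F_r}+O(\epsilon^{n+1}).$$
By Theorem \ref{A}, all these integrals vanish. Proposition \ref{exact} gives $\theta\in Y$, a contradiction. So $\theta_\epsilon=0$.
\end{proof}

The case of vanishing cycles answers the question of \cite{mov} on logarithmic foliations.

\begin{cor}
For $d>2$, $\mathcal L(d_1,\dots,d_r)$ is a good irreducible component, in the sense of \cite{mov}, of the variety $\mathcal M(d)$ of foliations with a center.
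\end{cor}
\begin{proof}
Take $\lambda$ satisfying (R) and $F$ generic. At a node, the quotient of the eigenvalues is $-\lambda_i/\lambda_j\ne-1$. So a center of a nearby foliation lies near a zero of $\alpha$, and the corresponding vanishing cycle has identity holonomy. This condition defines an analytic germ in $\F(d)$. By Theorem \ref{B}, every arc in this germ lies in $\mathcal L(d_1,\dots,d_r)$, which is therefore a component.

Being good means that every first order deformation whose integrals vanish around one center is tangent to the component. By Theorem \ref{dynkin} and analytic continuation, such integrals vanish around all centers. Proposition \ref{exact} then applies.
\end{proof}

Each half of (R) excludes an actual family of deformations which preserve the centers. If $\lambda_1=\lambda_2$, one may smooth the curve $F_1F_2=0$. If $r\ge3$ and $\lambda=(n_1,\dots,n_{r-1},-1)$ with positive integers $n_i$, the closed forms $d\big(F_r/\prod_{i<r}F_i^{n_i}\big)+\epsilon\beta$, where $\beta$ has no pole on $D_r$, define foliations of degree $d$. Theorem \ref{A} covers both situations.

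Loops around punctures must be excluded from both theorems. Suppose that the quotient of the eigenvalues at a node is positive and rational, and is neither an integer nor the inverse of one. By Poincar\'e's linearization theorem, the single condition that this quotient stay constant makes the loop around the puncture persist.

\medskip\noindent{\bf Question:} When $L$ has punctures and the centers do not persist, Theorem \ref{A} shows that $N$ is contained in the normal subgroup generated by the loops around the punctures. Is $N$ normally generated by those among them which persist? We do not settle this here.

\end{document}
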